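\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}

\newcommand{\qed}{\hfill $\Box$ \medskip}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dR}{\mathrm{dR}}

\title{The de Rham theorem in o-minimal structures\\ and definably compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every countable archimedean o-minimal field can be enlarged,
without losing o-minimality, so that the de Rham theorem holds for definable
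smooth forms. This covers all forms on definably compact manifolds, all forms
with definably compact support, and tempered forms on open manifolds. In
particular the Poincar\'e lemma holds for tempered forms on affine space. Under
the continuum hypothesis the enlarged field can be taken to be $\RR$. The proof
shows that a generic primitive of a closed definable form generates an o-minimal
structure. The archimedean hypothesis cannot be removed: there is an o-minimal
expansion of the field of Puiseux series in which the bi-invariant forms of
degree at least two on all compact connected Lie groups are exact.
\end{abstract}

\section{Introduction}

Let $\N=(N,0,1,<,+,\cdot,\dots)$ be an o-minimal expansion of a real closed
field. Parameters are allowed in definitions unless we say otherwise, and smooth
means $C^k$ for every $k$. Edmundo \cite{e} developed singular cohomology and
duality for definable manifolds, and applied them to the cohomology rings and the
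torsion of definably compact groups (see also \cite{eo}). Sheaf cohomology and
the six operations came later \cite{ejp,ep}. Here we ask whether definable
differential forms compute this cohomology. In a given structure they usually do
not: $dx/(1+x^2)$ has no semialgebraic primitive. The problem is whether the
missing primitives can be adjoined without destroying o-minimality.

An {\it enlargement} of $\N$ is an o-minimal expansion of an elementary extension
of $\N$. We call $\N$ {\it countable} if its universe and its language are
countable, and {\it archimedean} if $N\subseteq\RR$. The prime model of any
o-minimal expansion of the real field in a countable language has both
properties. A smooth form on $\RR^n$ is {\it tempered} if, for some $\ell$, every
derivative of every coefficient is $O(\exp_\ell|x|)$, where $\exp_\ell$ is the
$\ell$-th iterate of the exponential. Our main result is the following (see
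theorems \ref{thm closure} and \ref{thm de rham}).

\begin{thm}\label{thm main}
Every countable archimedean $\N$ has a countable archimedean enlargement $\M$,
with universe $M$, with the following properties.
\begin{enumerate}
\item Every closed tempered definable form of positive degree on $M^n$ has a
tempered definable primitive.
\item If $X$ is a definably compact smooth definable manifold, then integration
gives an isomorphism of $M$-algebras $H^*_{\dR}(X)\simeq H^*(X;M)$. Here
$H^*_{\dR}(X)$ is the cohomology of the complex of all definable smooth forms.
\item If $X$ is any smooth definable manifold, then the definable smooth forms
with definably compact support compute $H^*_c(X;M)$.
\item If $X$ is the interior of a definably compact smooth definable manifold
with corners, then the tempered definable forms compute $H^*(X;M)$.
\end{enumerate}
Under the continuum hypothesis, $\N$ also has an enlargement with universe $\RR$
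satisfying (1)--(4).
\end{thm}

The singular theory of \cite{e} works over every real closed field. The de Rham
theorem does not, even if enlargements are allowed (theorem \ref{thm exact} and
corollary \ref{cor torus}).

\begin{thm}\label{thm second}
Given countably many closed analytic forms of degree at least two on compact real
analytic manifolds, there is an o-minimal expansion of the field of real Puiseux
series in which each of them has a definable smooth primitive. In particular,
there is an o-minimal field no enlargement of which satisfies the de Rham theorem
for the two-dimensional torus.
\end{thm}

For definably compact groups, the two theorems decide when the description of
cohomology by bi-invariant forms can be realised definably (theorem
\ref{thm groups}).

\medskip
In degree one, primitives are supplied by Speissegger's Pfaffian closure
\cite{sp}. In higher degrees the classical proof integrates with parameters, and
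the earlier work follows this route. Bianconi and Figueiredo \cite{bf} construct
the complex of definable smooth forms over the reals. They obtain homotopy
invariance and the Poincar\'e lemma under a hypothesis on parametric integrals
related to a question of Br\"ocker. Huber, Kaiser and Oswal \cite{hko} prove a de
Rham theorem for constructible forms on globally subanalytic manifolds, using the
stability of constructible functions under integration \cite{cm}. Their theorem
allows forms of finite regularity and is not contained in ours, but it is tied to
the subanalytic setting. Theorem \ref{thm main} starts from an arbitrary
structure, and needs no hypothesis on integrals and no smooth cell decomposition.
Over non-archimedean fields, real valued measures were constructed in \cite{bo},
semiring valued ones in \cite{ms}, and a Lebesgue theory for semialgebraic sets in
\cite{k}. Theorem \ref{thm second} shows that a field valued integral satisfying
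Stokes' theorem does not exist in general. The first example of a sentence which
holds in all expansions of the real field and fails in an o-minimal field is due
to Hrushovski and Peterzil \cite{hp}.

\medskip
Our method uses the fact that, in degree at least two, a primitive $w$ can be
replaced by $w+dH$ with $H$ arbitrary. We never show that $w$ is o-minimal. We
show that $w+dH$ is, when $H$ is generic. Grigoriev \cite{gr} proved that a generic
smooth function on a cube is o-minimal over the real field (see also \cite{lg}),
and we take from \cite{gr,gy} the use of divided differences on grids. Our
primitives are not generic functions, since they satisfy a differential equation.
The new point is that this equation defines a smooth affine bundle in a suitable
space of divided differences, even where the points of the grid collide. This
remains true after a twist which brings infinity to the boundary of a cube.

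We do not know whether temperedness can be dropped in (1) and (4), whether theorem
\ref{thm main} holds for forms of class $C^k$, or whether the continuum hypothesis
is needed in its last sentence. Our reference for o-minimality is \cite{vdd}.
Section \ref{section facts} lists the results that we quote.

\section{O-minimal structures}\label{section facts}

By $0$-definable we mean definable without parameters. An archimedean $\N$ has a
unique elementary extension with universe $\RR$ \cite{ls}, and we identify a
definable set or map with its extension to the reals. The union of an increasing
chain of o-minimal expansions of a structure is o-minimal, since a formula
involves finitely many symbols. In this section $\R$ is an o-minimal expansion of
the real field.

\begin{fact}\label{fact cells}
(\cite{vdd}, and C.22 in \cite{dm}.) Let $k\geq1$. Every definable set is a finite
union of $C^k$ cells, and these are locally closed $C^k$ submanifolds. The
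frontier of a nonempty definable set has smaller dimension than the set. Every
definable set is a projection of a closed definable set. Every closed definable
subset of $\RR^n$ is the zero set of a definable $C^k$ function
$\RR^n\to[0,\infty)$. For $0$-definable sets, all these objects can be chosen
$0$-definable. The $0$-definable real numbers form an elementary substructure of
$\R$.
\end{fact}

\begin{fact}\label{fact pfaffian}
(Speissegger \cite{sp}.) The structure $(\R,\exp)$ is o-minimal. If
$f:\RR^n\to\RR$ is smooth and $df$ is definable in $\R$, then $(\R,f)$ is
o-minimal.
\end{fact}

The next result is Karpinski and Macintyre's form \cite{km} of Wilkie's theorem of
the complement \cite{w}.

\begin{fact}\label{fact complement}
For each $d$ let $\Ss_d$ be a family of subsets of $\RR^d$. Suppose that
$\Ss=\bigcup_d\Ss_d$ contains the semialgebraic sets and is closed under finite
intersections, cartesian products and linear bijections. Suppose also that for
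every $A\in\Ss_d$:
\begin{enumerate}
\item the number of connected components of $A\cap L$ is bounded as $L$ ranges
over the affine subspaces of $\RR^d$;
\item there is $d'\geq d$ such that, for every $k$, the set $A$ is the projection
of the zero set of a $C^k$ function $\RR^{d'}\to\RR$ whose graph is in $\Ss$.
\end{enumerate}
Then the expansion of the real field by all sets in $\Ss$ is o-minimal.
\end{fact}

\begin{fact}\label{fact sard}
(Parametric transversality; theorem 3.2.7 in \cite{hi}.) Let $F:P\times Y\to Z$
be a $C^k$ map of manifolds which is transverse to a $C^k$ submanifold $W$ of $Z$,
where $k>\dim Y$. Then $F(p,\cdot)$ is transverse to $W$ for a dense set of
$p\in P$.
\end{fact}

\section{Jets on grids}\label{section grids}

\subsection{A twisted de Rham complex}

Fix $n\geq1$. Let $F^q$ be the Fr\'echet space of smooth maps
$\RR^n\to\bigwedge^q\RR^n$. We write its elements as $f=\sum_{|J|=q}f_Je_J$, where
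$J\subseteq\{1,\dots,n\}$. Put
$$a(t)=(1-t^2)^2,\qquad b(t)=2t,\qquad D=a(t)\frac{d}{dt}+b(t).$$
Let $D_j$ be the operator $D$ acting in the variable $t_j$, and define
$$\delta:F^q\to F^{q+1},\qquad \delta f=\sum_{j=1}^n e_j\wedge D_jf.$$
The $D_j$ commute, so $\delta^2=0$. On the open cube $(-1,1)^n$ set
$$\Theta(f)=\exp\Big(\sum_{j=1}^n\frac1{1-t_j^2}\Big)\,
\sum_Jf_J\bigwedge_{j\in J}\frac{dt_j}{a(t_j)}.$$
The derivative of $1/(1-t^2)$ is $b/a$, and therefore
\begin{equation}\label{eq twist}
d\,\Theta(f)=\Theta(\delta f).
\end{equation}

\subsection{Grid jets}

Fix $m,r\geq1$. Let $z=(z^1,\dots,z^m)\in(\RR^n)^m$, where the points $z^l$ need
not be distinct, and put $p_{j,z}(t_j)=\prod_{l=1}^m(t_j-z^l_j)$. Let $r(J,j)=r$
if $j\in J$, and $r(J,j)=r+1$ otherwise.

\begin{defn}
{\em
$I^q_{r,z}$ is the set of $f\in F^q$ such that each $f_J$ belongs to the ideal of
$C^\infty(\RR^n)$ generated by the functions $p_{j,z}^{r(J,j)}$, $j=1,\dots,n$.
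$V^q_r$ is the finite dimensional space of those $f\in F^q$ such that each $f_J$
is a polynomial of degree less than $m\,r(J,j)$ in $t_j$, for every $j$.
}
\end{defn}

\begin{lem}\label{lem jets}
We have $F^q=V^q_r\oplus I^q_{r,z}$. The component $[f]^r_z$ of $f$ in $V^q_r$ has
the following properties.
\begin{enumerate}
\item The map $z\mapsto[f]^r_z$ is smooth, and it depends continuously on $f$ for
the $C^\infty$ topologies. It is $0$-definable in any expansion of the real field
in which $f$ is.
\item The partial derivatives of $f$ of order less than $r$ at $z^1,\dots,z^m$ are
polynomial functions of $(z,[f]^r_z)$.
\item $[f]^r_z$ and its first derivatives with respect to $z$ are polynomial
functions of $(z,[f]^{r+1}_z)$.
\end{enumerate}
The polynomials in (2) and (3) have rational coefficients and do not depend on $f$.
\end{lem}

\pf
For a smooth function $g$ of one variable and nodes $c_1,\dots,c_k$, Newton's
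formula reads
$$g(t)=\sum_{i=1}^kg[c_1,\dots,c_i]\prod_{l<i}(t-c_l)
+g[c_1,\dots,c_k,t]\prod_{l\leq k}(t-c_l).$$
The divided difference $g[c_1,\dots,c_i]$ is the integral of
$g^{(i-1)}(\sum u_lc_l)$ over the standard simplex. It is therefore smooth in the
nodes and continuous in $g$. It is also obtained from $g$ by rational operations
when the nodes are distinct, and by continuity otherwise. Applying the formula in
each variable in turn gives the decomposition and (1). The sum is direct by the
uniqueness of Hermite interpolation in each variable.

The elements of $I^q_{r,z}$ vanish to order $r$ at each $z^l$, and this gives (2).

Statement (3) is clear when $f$ is the polynomial $[f]^{r+1}_z$, because division
by a monic polynomial is a polynomial operation. So it is enough to show that
$[f]^r_{z'}=O(|z'-z|^2)$ when $f\in I^q_{r+1,z}$. We may assume that
$f=p_{j,z}^{k+1}g\,e_J$ with $k=r(J,j)$. Write $p_{j,z}=p_{j,z'}+\Delta$ and expand
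the power. The terms of degree $0$ and $1$ in $\Delta$ lie in $I^q_{r,z'}$, and the
others are $O(|z'-z|^2)$ in $F^q$.
\qed

The operator $D_j$ maps multiples of $p_{j,z}^{r+1}$ to multiples of $p_{j,z}^r$,
and it commutes with multiplication by $p_{i,z}$ for $i\neq j$. Hence
$\delta I^q_{r,z}\subseteq I^{q+1}_{r,z}$. We obtain linear maps
$$\delta_z:V^q_r\to V^{q+1}_r,\qquad \delta_z[f]^r_z=[\delta f]^r_z,$$
whose matrices are polynomial in $z$ with rational coefficients.

\begin{lem}\label{lem exact}
For every $z$, the complex $(V^*_r,\delta_z)$ is exact in positive degrees. The
rank of $\delta_z$ in each degree is independent of $z$.
\end{lem}

\pf
The complex is the tensor product of the $n$ complexes of length two
$$D:\RR[t]/(p_{j,z}^{r+1})\longrightarrow\RR[t]/(p_{j,z}^r).$$
By the K\"unneth formula it suffices to see that each of these maps is onto. By
the Chinese remainder theorem, it suffices that $D$ be onto on $\RR[[t-c]]$ for
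every $c\in\RR$. If $c\neq\pm1$, then $D(t-c)^{i+1}$ has lowest term
$(i+1)a(c)(t-c)^i$. If $c=\pm1$, then $a$ has a double zero at $c$, so $D(t-c)^i$
has lowest term $b(c)(t-c)^i$. In both cases the coefficient is nonzero for all
$i\geq0$, so $D$ is onto.

Exactness determines the ranks from the dimensions of the $V^q_r$, by descending
induction on $q$.
\qed

\begin{cor}\label{cor bundle}
Let $q\geq1$, $w\in F^q$ and $\theta=\delta w$. Then
$$\{(z,v)\in(\RR^n)^m\times V^q_r:\ \delta_zv=[\theta]^r_z\}$$
is a closed smooth submanifold. The map $(z,h)\mapsto(z,[w+\delta h]^r_z)$ is a
submersion from $(\RR^n)^m\times V^{q-1}_r$ onto it.
\end{cor}

\pf
By lemma \ref{lem exact}, $\ker\delta_z=\delta_zV^{q-1}_r$ is a smooth subbundle.
The set in question is its translate by the smooth section $[w]^r_z$, and
$[w+\delta h]^r_z=[w]^r_z+\delta_zh$.
\qed

\section{Generic primitives}\label{section generic}

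In this section $\R$ is an o-minimal expansion of the real field in a countable
language, and $I=[-1,1]$. We fix $q\geq1$ and $w\in F^q$ such that
$\theta=\delta w$ is $0$-definable in $\R$. No definability is assumed of $w$. We
prove the following.

\begin{thm}\label{thm generic}
For a comeagre set of $H\in F^{q-1}$, the expansion of $\R$ by the restriction of
$w+\delta H$ to $I^n$ is o-minimal.
\end{thm}

\subsection{Transversality}

Let $s\geq0$ and $m,r\geq1$, and put $e=s+nm$. Define
$$E=E_{s,m,r}=\{(y,z,v)\in\RR^s\times(\RR^n)^m\times V^q_r:\
\delta_zv=[\theta]^r_z\}.$$
This is a closed smooth manifold by corollary \ref{cor bundle}, and it is
$0$-definable by lemma \ref{lem jets}. By a {\it cell of $E$} we mean a
$0$-definable $C^{e+1}$ cell contained in $E$. For $H\in F^{q-1}$ put
$\eta=w+\delta H$. Since $\delta\eta=\theta$, we have a smooth map
$$\sigma:\RR^e\to E,\qquad \sigma(y,z)=(y,z,[\eta]^r_z).$$

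\begin{defn}
{\em
$H$ is {\it generic} if, for all $s,m,r$, the map $\sigma$ is transverse in $E$ to
every cell of $E$.
}
\end{defn}

\begin{lem}
The generic $H$ form a comeagre subset of $F^{q-1}$.
\end{lem}

\pf
There are countably many cells, and each is a countable union of compact sets. Let
$C$ be a compact subset of a cell $W$. Consider the set of $H$ such that $\sigma$
is transverse to $W$ at all points of $\sigma^{-1}(C)$. It is open, by lemma
\ref{lem jets}(1) and because $\sigma^{-1}(C)$ lies in the projection of $C$ to
$\RR^e$. It is dense by fact \ref{fact sard}, applied to the family $H+h$ with
$h\in V^{q-1}_r$. Indeed this family defines a submersion onto $E$, by corollary
\ref{cor bundle} applied to $w+\delta H$.
\qed

From now on $H$ is a fixed generic element.

\subsection{Basic sets}

\begin{defn}
{\em
A {\it basic set} is a set $\sigma^{-1}(W)$, where $W\subseteq E_{s,m,r}$ is
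$0$-definable and lies over $\RR^s\times(I^n)^m$. It is a {\it basic manifold} if
$W$ is a cell of $E$.
}
\end{defn}

By lemma \ref{lem jets}(3) we can always increase $r$. So the basic sets with given
$s$ and $m$ form a Boolean algebra, and each is a finite union of basic manifolds.
By genericity, a nonempty basic manifold $A=\sigma^{-1}(W)$ is a $C^1$ submanifold
of $\RR^e$ of dimension $e-\operatorname{codim}_EW$. Its tangent space at $x$ is
$d\sigma_x^{-1}(T_{\sigma(x)}W)$. By lemma \ref{lem jets}(3), this space is a
$0$-definable function of $(y,z,[\eta]^{r+1}_z)$, where $x=(y,z)$. Hence
$0$-definable conditions on the tangent spaces of $A$ define basic subsets of $A$.

\begin{lem}\label{lem finite}
A discrete basic set is finite.
\end{lem}

\pf
Apply to the coordinates $y$ a semialgebraic homeomorphism of $\RR^s$ onto a ball.
This takes basic sets to basic sets, so we may assume that our set $A$ is bounded.
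We may also assume that $A=\sigma^{-1}(W)$ is a nonempty basic manifold. Then $W$
has codimension $e$ in $E$. The frontier of $W$ is a finite union of cells of $E$
of codimension greater than $e$, so by transversality $\sigma$ does not meet it.
Thus $A=\sigma^{-1}(\overline W)$ is closed. Being bounded and discrete, it is
finite.
\qed

The next argument goes back to Gabrielov \cite{ga}; compare lemma 1.6 in \cite{gr}.

\begin{lem}\label{lem uniform}
Let $A\subseteq\RR^e$ be a basic set and let $\pi$ be a coordinate projection of
$\RR^e$. Then the number of connected components of the fibres of $\pi|_A$ is
bounded.
\end{lem}

\pf
The assertion passes to finite unions. So we may assume that $A=\sigma^{-1}(W)$ is
a basic manifold, and we argue by induction on $d=\dim A$, for all $\pi$. The case
$d=0$ is lemma \ref{lem finite}. Let $d>0$. Partition $A$ according to the rank of
$\pi|_A$, and write each part as a union of basic manifolds. Those of dimension
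less than $d$ are covered by the induction hypothesis, and the others are open in
$A$. Hence we may assume that $\pi|_A$ has constant rank $j$.

\medskip
{\it Case (1):} $j<d$. The fibres are manifolds of positive dimension. Let
$g\geq0$ be a $0$-definable $C^1$ function whose zero set is the closed set
$\overline W\setminus W$. On $A$ define
$$\rho_0(y,z)=|y|^2+1/g(\sigma(y,z)).$$
The sets $\{\rho_0\leq c\}$ are compact. Let $\rho_1,\dots,\rho_e$ be the
coordinate functions. For $0\leq i\leq e$, let $B_i$ be the set of $x\in A$ at
which $d\rho_i$ vanishes on $T_xA\cap\ker\pi$. It is a basic set, closed in $A$.
Write each $B_i$ as a finite union of basic manifolds, and let $S$ be the union of
all those which have dimension less than $d$. Then $B_i\setminus S$ is contained in
the interior of $B_i$ in $A$.

We claim that $S$ meets every component $C$ of every fibre. Otherwise each
$B_i\cap C$ is open and closed in $C$. The function $\rho_0$ has a minimum on $C$,
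so $C\subseteq B_0$. Then $\rho_0$ is constant on $C$, and $C$ is compact. Now each
$\rho_i$ has a minimum on $C$, so $C\subseteq B_i$ and $\rho_i$ is constant on $C$.
Thus $C$ is a point, which is absurd.

It follows that a fibre of $\pi|_A$ has at most as many components as the
corresponding fibre of $\pi|_S$. The induction hypothesis applies to $S$.

\medskip
{\it Case (2):} $j=d$. The fibres are discrete, and we have to bound their
cardinality. After a further partition, we may assume that some $d$ of the
coordinates of $\pi$ give a local diffeomorphism $A\to\RR^d$. Discarding the other
coordinates only enlarges the fibres, so we may assume that $\pi=(\pi',\pi_d)$ is
this local diffeomorphism. The map $\pi'|_A$ has constant rank $d-1$. By Case (1),
its fibres have a bounded number of components. Each component is a connected
one-dimensional manifold on which $\pi_d$ has no critical point, so $\pi_d$ is
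injective on it. This gives the bound.
\qed

\subsection{O-minimality}

\noindent{\bf Proof of theorem \ref{thm generic}.}
Let $j^r\eta(z)$ denote the list of the partial derivatives of $\eta$ of order at
most $r$ at $z^1,\dots,z^m$. Let $\Ss_d$ consist of the sets
$$A=\{x\in\RR^d:\ \exists y\in\RR^s\ \exists z\in(I^n)^m\
(x,y,z,j^r\eta(z))\in W\},$$
where $s,m,r$ are arbitrary and $W$ is definable in $\R$ with parameters. The
family $\Ss$ contains all sets definable in $\R$ and the graph of $\eta|_{I^n}$. It
is closed under intersections, products and linear bijections. We check the two
conditions of fact \ref{fact complement}.

Write $W$ as the fibre $W'_c$ of a $0$-definable set $W'$. By lemma
\ref{lem jets}(2), the set of all $(c',U,u,x,y,z)$ with
$$z\in(I^n)^m,\qquad Ux=u,\qquad (c',x,y,z,j^r\eta(z))\in W'$$
is basic. Here $U$ is a $d\times d$ matrix and $u\in\RR^d$. For an affine subspace
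$L=\{x:Ux=u\}$, the set $A\cap L$ is a continuous image of the fibre over
$(c,U,u)$. So condition (1) follows from lemma \ref{lem uniform}.

For condition (2), we may assume that $W$ is closed, after adding variables to $y$.
For each $k$ let $g_k$ be a definable $C^k$ function with zero set $W$. Let
$\tau:\RR^{nm}\to(I^n)^m$ be the smooth surjection given in each coordinate by
$u\mapsto2u/(1+u^2)$. The function
$$(x,y,u)\longmapsto g_k\big(x,y,\tau(u),j^r\eta(\tau(u))\big)$$
is $C^k$, its graph is in $\Ss$, and its zero set projects onto $A$.
\qed

\section{The de Rham theorem}\label{section de rham}

\subsection{Tempered forms}

Tempered forms on $\RR^n$ were defined in the introduction. An open box $B$ is
identified with $\RR^n$ by applying, in each coordinate, an affine map onto
$(-1,1)$ followed by $t\mapsto t/(1-t^2)$. The tempered forms then correspond to
the smooth forms on $B$ such that, for some $\ell$, all derivatives of the
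coefficients are $O(\exp_\ell(1/\operatorname{dist}(\cdot,\partial B)))$.

\begin{defn}
{\em
Let $Y$ be a smooth manifold with corners, with interior $X$. A smooth form on $X$
is {\it tempered} if every point of $\partial Y$ has a coordinate neighbourhood on
which, for some $\ell$, all derivatives of its coefficients are
$O(\exp_\ell(1/\operatorname{dist}(\cdot,\partial Y)))$.
}
\end{defn}

This does not depend on the charts. Tempered forms are closed under $d$ and under
wedge products. If $\partial Y$ is empty, every smooth form is tempered. So is
every smooth form on $X$ definable in a polynomially bounded structure in which $Y$
is definable.

\begin{prop}\label{prop primitive}
Let $\R$ be an o-minimal expansion of the real exponential field in a countable
language. Let $\omega$ be a $0$-definable closed tempered form of positive degree
on $\RR^n$. Then $\omega$ has a tempered primitive $\lambda$ such that
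$(\R,\lambda)$ is o-minimal.
\end{prop}

\pf
Let $\omega$ have degree $q+1$, and let
$$\lambda_0(x)=\int_0^1u^q\,\iota_x\omega(ux)\,du$$
be its radial primitive. Differentiating under the integral sign, we find
$\ell\geq1$ such that all derivatives of $\lambda_0$ are $O(\exp_\ell|x|)$. If
$q=0$, take $\lambda=\lambda_0$ and use fact \ref{fact pfaffian}.

Suppose that $q\geq1$. Let $\Psi:(-1,1)^n\to\RR^n$ be the $0$-definable
diffeomorphism $t\mapsto x$ given by
$$y_j=\frac{t_j}{1-t_j^2},\qquad y_j=\sinh_{\ell+1}(x_j),$$
where $\sinh_{\ell+1}$ is the $(\ell+1)$-th iterate of $\sinh$. We use the maximum
norm, and we put $\mu=\max_j(1-t_j^2)^{-1}$. Then $|y|\leq\mu\leq1+|y|$ and
$\exp_\ell|x|=O(1+|y|)$. All derivatives of positive order of $x_j$ with respect to
$y_j$ are bounded, and each derivative of $y_j$ with respect to $t_j$ is bounded by
a multiple of a power of $\mu$. Therefore each derivative of $\Psi^*\lambda_0$ is
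bounded by a multiple of a power of $\mu$.

It follows that each derivative of $w=\Theta^{-1}(\Psi^*\lambda_0)$ is
$O(\mu^Ce^{-\mu})$ for some $C$. So $w$, extended by zero, belongs to $F^q$. By
(\ref{eq twist}), $\delta w$ equals $\Theta^{-1}(\Psi^*\omega)$ on the open cube,
and it vanishes elsewhere. In particular it is $0$-definable. By theorem
\ref{thm generic} there is $H\in F^{q-1}$ such that, for $\eta=w+\delta H$, the
structure $(\R,\eta|_{I^n})$ is o-minimal. Put
$$\lambda=(\Psi^{-1})^*\Theta(\eta).$$
This form is definable in $(\R,\eta|_{I^n})$, and $d\lambda=\omega$ by
(\ref{eq twist}).

Finally, all derivatives of $\eta$ are bounded on $I^n$, so those of $\Theta(\eta)$
are $O(e^{(n+1)\mu})$. We have $\mu\leq1+\exp_{\ell+1}|x|$, and each derivative of
$\Psi^{-1}$ is bounded by a multiple of a power of $\exp_{\ell+1}|x|$. Hence all
derivatives of $\lambda$ are $O(\exp_{\ell+3}|x|)$.
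\qed

\subsection{The Poincar\'e lemma}

\begin{thm}\label{thm closure}
Every countable archimedean $\N$ has a countable archimedean enlargement $\M$ which
defines $\exp$, and in which every closed tempered definable form of positive
degree on $M^n$ has a tempered definable primitive. Under the continuum hypothesis
there is also an enlargement with universe $\RR$ having these two properties.
\end{thm}

\pf
Let $\R_0$ be the extension of $\N$ to $\RR$, expanded by $\exp$ and by constants
for the elements of $N$. It is o-minimal by fact \ref{fact pfaffian}. Suppose that
$\R_i$ is o-minimal and has a countable language. List its $0$-definable closed
tempered forms of positive degree, on all the spaces $\RR^n$. Apply proposition
\ref{prop primitive} to them one after another, each time over the structure
obtained so far, and add a symbol for the primitive. Let $\R_{i+1}$ be the union of
this chain, and let $\R_\infty$ be the union of the $\R_i$.

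The structure $\R_\infty$ is o-minimal and has a countable language. Each of its
$0$-definable closed tempered forms of positive degree is $0$-definable in some
$\R_i$, and so has a $0$-definable tempered primitive. Take for $\M$ the elementary
substructure formed by the $0$-definable numbers.

Under the continuum hypothesis, enumerate $\RR$ as $(c_\alpha)_{\alpha<\omega_1}$
and iterate the construction $\omega_1$ times. At stage $\alpha$, take the union of
the earlier structures, name $c_\alpha$, and close up as above. Every stage has a
countable language. Every form definable in the union of all stages is
$0$-definable at some stage.
\qed

\subsection{Comparison with singular cohomology}

Let $\M$ be as in theorem \ref{thm closure}. A {\it smooth definable manifold}
(with corners) is a Hausdorff definable manifold (with corners) whose transition
maps are smooth. By the triangulation theorem, its o-minimal singular cohomology,
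with or without definably compact supports, is that of its space of real points.

\begin{thm}\label{thm de rham}
Statements (2), (3) and (4) of theorem \ref{thm main} hold in $\M$. In each case
the isomorphism is given by integration and respects products.
\end{thm}

\pf
Let $Y$ be the space of real points of a smooth definable manifold with corners,
and let $X$ be its interior. We use the ordinary topology of $Y$. For
$U\subseteq Y$ open, let $\A^q(U)$ consist of the tempered smooth $q$-forms on
$U\cap X$ which are definable in $\M$ on some neighbourhood of each point of $U$.
These form a complex $\A^*$ of sheaves of $M$-vector spaces on $Y$.

\medskip
{\it Claim:} $\A^*$ is a $c$-soft resolution of the constant sheaf $M$.

\medskip
{\it Proof of Claim:} Every point of $Y$ has a basis of neighbourhoods $U$ such
that $U\cap X$ is, in a definable chart, an open box with rational vertices. A
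locally constant definable function on such a box is a constant in $M$. So the
kernel of $d$ on $\A^0$ is $M$. A closed germ in $\A^q$, with $q>0$, is represented
on a small enough box by a definable form which is tempered as a form on the box.
By theorem \ref{thm closure} it has a tempered definable primitive there, and this
gives a germ in $\A^{q-1}$. Hence $\A^*$ is a resolution.

Since $\exp$ is definable, each closed rational box in a chart has a definable
smooth bump function supported in any given neighbourhood of it. So for every
compact set $C\subseteq Y$ and every neighbourhood $U$ of $C$, some section of
$\A^0$ equals $1$ near $C$ and has compact support in $U$. Thus the $\A^0$-modules
$\A^q$ are $c$-soft.
\qed

By the Claim, $\Gamma_c(Y,\A^*)$ computes $H^*_c(Y;M)$ (chapter II of \cite{br}). A
section with compact support is definable, because its support is covered by
finitely many boxes on which it is definable. Taking $Y=X$ gives (3), and (2) is a
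special case. If $Y$ is compact we get (4), since $X\to Y$ is a homotopy
equivalence.

The sheaves $U\mapsto\{\hbox{smooth forms on }U\cap X\}$ form a $c$-soft resolution
of $\RR$ on $Y$, and they contain $\A^*$. Therefore our isomorphism, followed by
the change of coefficients $M\to\RR$, is the classical de Rham map. The change of
coefficients is injective, and both it and the classical map respect products.
\qed

This completes the proof of theorem \ref{thm main}. The usual consequences follow.
For instance, in $\M$ the ring $H^*_{\dR}(X)$ of a definably compact $X$ is
invariant under definable homotopy equivalence. If $X$ is also oriented, then
$(\alpha,\beta)\mapsto\int_X\alpha\wedge\beta$ is a perfect pairing on
$H^*_{\dR}(X)$ with values in $M$.

\section{Non-archimedean fields}\label{section non archimedean}

Let $K=\bigcup_l\RR((t^{1/l}))$ be the field of real Puiseux series and let
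$\mathcal O$ be its valuation ring. Every $x\in\mathcal O^n$ is uniquely $a+h$, with
$a\in\RR^n$ and $h$ infinitesimal. If restricted analytic functions are interpreted
by their Taylor series, then $K$ becomes an elementary extension $K_{\rm an}$ of the
o-minimal structure $\RR_{\rm an}$ \cite{dmm}.

\subsection{A gluing lemma}

We first show that o-minimality can be checked on a few small pieces at a time. The
proof uses cylindrical decompositions in which each part depends on boundedly many
of the given sets, an idea familiar from \cite{cegs,ba}.

\begin{lem}\label{lem gluing}
Let $\K$ be an expansion of a real closed field $K$, and let $P_1,\dots,P_l$ be
subsets of cartesian powers of $K$. Suppose that for every $k\geq1$ there is a
finite family $\mathcal P$ of sets such that each $P_i$ is a union of members of
$\mathcal P$, and the expansion of $\K$ by any $k$ or fewer members of $\mathcal P$
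is o-minimal. Then $(\K,P_1,\dots,P_l)$ is o-minimal.
\end{lem}

\pf
Call a family $\mathcal P$ as in the statement {\it $k$-good}. Given $\mathcal P$,
say that a set has {\it weight at most $k$} if it is definable in the expansion of
$\K$ by at most $k$ members of $\mathcal P$.

\medskip
{\it Claim:} Let $\mathcal P$ be $3^nk$-good, and let $Y_1,\dots,Y_s\subseteq K^n$
have weight at most $k$. Then $K^n$ has a finite partition into sets of weight at
most $(3^n-1)k$, each of which is contained in or disjoint from each $Y_i$.

\medskip
{\it Proof of Claim:} The case $n=0$ is trivial. Let the $Y_i$ lie in $K^{n+1}$,
and let $\mathcal P$ be $3^{n+1}k$-good. Each $Y_i$ is definable in an o-minimal
structure given by at most $k$ members of $\mathcal P$. By cell decomposition in
that structure, there are finitely many functions $f:K^n\to K$ of weight at most
$k$ whose values at $x$ include the boundary points of the fibre $(Y_i)_x$, for
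every $x$. Let $\mathcal F$ consist of these functions, for all $i$, together with
$\pm\infty$. For $f,g\in\mathcal F$, each of the conditions
$$f(x)<g(x),\quad f(x)=g(x),\quad f(x)\in(Y_i)_x,\quad
(f(x),g(x))\subseteq(Y_i)_x$$
defines a subset of $K^n$ of weight at most $3k$. By induction, $K^n$ has a finite
partition into sets $C$ of weight at most $(3^n-1)3k$ on which all these conditions
have constant truth values. Over each $C$, the functions in $\mathcal F$ are
linearly ordered. Their graphs and the bands between consecutive ones partition
$C\times K$, and each part is contained in or disjoint from each $Y_i$. The parts
have weight at most $(3^n-1)3k+2k=(3^{n+1}-1)k$.
\qed

We now show that every formula $\phi$ has a number $k(\phi)$ with the following
property: for every $k(\phi)$-good $\mathcal P$, the set defined by $\phi$ is a
finite union of sets of weight at most $k(\phi)$. We may assume that the atomic
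subformulas of $\phi$ are formulas of $\K$ or have the form $P_i(x)$ with $x$ a
tuple of variables. For these take $k=1$. For a disjunction take the maximum, and
for an existential quantifier keep the same number. If $\phi$ has $n$ free
variables, the Claim shows that $k(\neg\phi)=3^nk(\phi)$ will do.

Hence a definable subset of $K$ is a finite union of sets each of which is definable
in an o-minimal structure. So it is a finite union of points and intervals.
\qed

\subsection{Deformations of generic analytic functions}

\begin{defn}
{\em
A {\it formal function} on an open set $\Omega\subseteq\RR^n$ is a family
$G=(G_a)_{a\in\Omega}$ with $G_a\in\RR[[h_1,\dots,h_n,t]]$. No relation between
different $G_a$ is required. It defines a function with values in $K$ by
$G(a+h)=G_a(h,t)$, for $a\in\Omega$ and $h$ infinitesimal. {\it Formal forms} are
defined in the same way.
}
\end{defn}

Such a function is smooth in the sense of $K$, and its derivatives are the formal
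ones. An analytic function is regarded as a formal function through its Taylor
series.

\begin{lem}\label{lem deformation}
Let $\R$ be the expansion of the real field by countably many analytic functions
restricted to closed rational boxes, and let $\K$ be the corresponding reduct of
$K_{\rm an}$. Let $n_1,n_2,\dots$ be positive integers. There are entire functions
$H_\nu:\RR^{n_\nu}\to\RR$ with the following property. For all formal functions
$G_\nu$ on $\RR^{n_\nu}$ there is an automorphism $\varphi$ of $\K$ such that
$$\varphi\circ H_\nu=(H_\nu+tG_\nu)\circ\varphi\quad\hbox{on }\mathcal O^{n_\nu},
\hbox{ for all }\nu.$$
\end{lem}

\pf
The automorphism will be built from derivations compatible with $\R$, as in
\cite{fk}. Let $B$ be a basis of $\RR$ for the definable closure of $\R$. Every
real number is $x=g(b)$, where $b$ is a tuple of distinct elements of $B$ and $g$ is
$0$-definable. Any $0$-definable set containing $b$ is a neighbourhood of $b$.
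Hence $g$ is $C^k$ near $b$ for each $k$, and its germ at $b$ is determined by $x$
and $b$. We may therefore define
$$\mathbf dx=\sum_i\partial_ig(b)\,[b_i]\in\RR^{(B)},$$
where $\RR^{(B)}$ is the real vector space with basis $([\beta])_{\beta\in B}$.
Below, $\alpha$ denotes a multi-index.

\medskip
{\it Claim:} The $H_\nu$ can be chosen so that the vectors
$$\xi_{\nu,a,\alpha}=\mathbf d(\partial^\alpha H_\nu(a))
-\sum_j\partial_j\partial^\alpha H_\nu(a)\,\mathbf da_j
\qquad(\nu\geq1,\ a\in\RR^{n_\nu})$$
are linearly independent.

\medskip
{\it Proof of Claim:} Given indices $\nu_1,\dots,\nu_k$ and an order $r$, consider
the map
$$J(a^1,\dots,a^k)=\big(a^l,\partial^\alpha H_{\nu_l}(a^l)\big)_{l\leq k,\,
|\alpha|\leq r},$$
defined where the pairs $(\nu_l,a^l)$ are distinct. Let $g$ be a $0$-definable map
from an open subset of some $\RR^e$ to the target of $J$, of class $C^p$ with
$p>e+\sum_ln_{\nu_l}$. We require that $0$ be a regular value of
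$(a,u)\mapsto J(a)-g(u)$. On a compact set of points $(a,u)$, this is an open
condition in the Fr\'echet space of sequences of entire functions. It is dense by
fact \ref{fact sard}, since by Hermite interpolation the addition of polynomials of
large degree to the $H_{\nu_l}$ gives a submersion. There are countably many such
conditions, so by Baire's theorem we can satisfy them all.

Suppose that $\sum c_{l,\alpha}\,\xi_{\nu_l,a^l,\alpha}=0$ is a nontrivial relation.
Let $(x^l,v_{l,\alpha})$ be the coordinates on the target of $J$. The covector
$$\sum c_{l,\alpha}\Big(dv_{l,\alpha}
-\sum_j\partial_j\partial^\alpha H_{\nu_l}(a^l)\,dx^l_j\Big)$$
is nonzero, and it vanishes on the image of $dJ_a$. Write $J(a)=g(b)$ with $b$ a
tuple from $B$. The relation says that the covector also vanishes on the image of
$dg_b$. So $0$ is not a regular value, a contradiction.
\qed

For $\epsilon\in(t\RR[[t]])^B$ and $x=g(b)$, let $\varphi_\epsilon(x)\in\RR[[t]]$ be
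the Taylor series of $g$ at $b$, evaluated at $(\epsilon_{b_i})_i$. This defines a
ring homomorphism $\varphi_\epsilon:\RR\to\RR[[t]]$ with
$\varphi_\epsilon(x)\equiv x$ modulo $t$. Let $f$ be one of the analytic functions
of $\R$, with box $Q$, and let $a=g(b)\in Q$. Then $g$ maps a neighbourhood of $b$
into $Q$, and the derivatives of $f$ on $Q$ are $0$-definable. By the chain rule,
\begin{equation}\label{eq base}
\varphi_\epsilon(\partial^\alpha f(a))=(\partial^\alpha f)(\varphi_\epsilon(a)).
\end{equation}

Put $\tilde H_\nu=H_\nu+tG_\nu$. We look for $\epsilon$ such that all the series
$$R_{\nu,a,\alpha}(\epsilon)=\varphi_\epsilon(\partial^\alpha H_\nu(a))
-(\partial^\alpha\tilde H_\nu)(\varphi_\epsilon(a))$$
vanish. For $\epsilon=0$ they vanish modulo $t$. Suppose that for some $\epsilon$
they vanish modulo $t^p$, where $p\geq1$. Replace $\epsilon$ by $\epsilon+ct^p$,
where $c\in\RR^B$ is viewed as a linear form on $\RR^{(B)}$. Modulo $t^{p+1}$, this
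changes $\varphi_\epsilon(x)$ by $c(\mathbf dx)t^p$, and so it changes
$R_{\nu,a,\alpha}$ by $c(\xi_{\nu,a,\alpha})t^p$. By the Claim we can choose $c$ so
that all the $R_{\nu,a,\alpha}$ vanish modulo $t^{p+1}$. The $t$-adic limit of these
corrections is the required $\epsilon$.

Define $\varphi(\sum x_\gamma t^\gamma)=\sum\varphi_\epsilon(x_\gamma)t^\gamma$. On
each field $\RR((t^{1/l}))$ this is a continuous ring endomorphism which preserves
leading terms. It is therefore bijective, and $\varphi$ is an automorphism of the
ordered field $K$. For $a$ real and $h$ infinitesimal,
$$\varphi(H_\nu(a+h))=\sum_\alpha\varphi(\partial^\alpha H_\nu(a))
\frac{\varphi(h)^\alpha}{\alpha!}
=\sum_\alpha\partial^\alpha\tilde H_\nu(\varphi(a))\frac{\varphi(h)^\alpha}{\alpha!}
=\tilde H_\nu(\varphi(a+h)).$$
The same computation, using (\ref{eq base}), shows that $\varphi$ commutes with the
functions of $\K$.
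\qed

\subsection{Making closed forms exact}

\begin{thm}\label{thm exact}
For $i\geq1$, let $\theta_i$ be a closed analytic form of degree at least two on a
compact real analytic submanifold $X_i\subseteq\RR^{n_i}$. There is an o-minimal
expansion of $K$ in which the extension of each $(X_i,\theta_i)$ to $K$ is
definable, and each $\theta_i$ has a definable smooth primitive.
\end{thm}

\pf
Pull $\theta_i$ back by an analytic tubular retraction. It becomes a closed analytic
form on an open set $\Omega_i\supseteq X_i$. Let $Z_i\subseteq\Omega_i$ be a finite
union of closed rational boxes whose interior contains $X_i$. For each closed
rational box $Q\subseteq\Omega_i$, choose an analytic primitive $\beta_{i,Q}$ of
$\theta_i$ on a neighbourhood of $Q$. Let $\R$ be the real field expanded by the
restrictions to $Q$ of $\theta_i$, of $\beta_{i,Q}$ and of the retraction, for all
$i$ and $Q$. Then $X_i$ is definable in $\R$. Let $\K$ be the corresponding
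structure on $K$. Let $H_i$ be entire forms of degree $\deg\theta_i-2$ on
$\RR^{n_i}$ whose coefficients, taken all together, satisfy lemma
\ref{lem deformation}.

Let $\kappa$ be the radial homotopy operator on forms with coefficients in
$\RR[[h]]$, so that $d\kappa+\kappa d$ is the identity in positive degrees. Define a
formal form $\eta_i$ on $\Omega_i$ by
$$(\eta_i)_a=(dH_i)_a+t\,\kappa(\theta_i)_a.$$
Then $d(\eta_i/t)=\theta_i$. It remains to show that $\K$ stays o-minimal when we
adjoin the restrictions of $\eta_1,\dots,\eta_l$ to $Z_1(K),\dots,Z_l(K)$, for any
$l$. We use lemma \ref{lem gluing}.

Fix $k$. Cover each $Z_i$, $i\leq l$, by finitely many closed rational cubes
contained in it. Choose them so small that $k$ times their side is less than the
distance, in the maximum norm, from $Z_i$ to the complement of $\Omega_i$. Let
$\mathcal P$ consist of the graphs of the $\eta_i$ over the $K$-points of these
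cubes. Take at most $k$ members of $\mathcal P$. For each $i$, consider the cubes
involved, and repeatedly replace two boxes which meet by the smallest box containing
both. We end with a family of pairwise disjoint closed rational boxes
$Q\subseteq\Omega_i$ which covers these cubes.

For $a$ in such a box $Q$, the form $\kappa(\theta_i)_a-(\beta_{i,Q})_a$ is closed
and has positive degree. Put
$$(G_i)_a=\kappa\big(\kappa(\theta_i)_a-(\beta_{i,Q})_a\big),$$
and put $(G_i)_a=0$ at all other points $a$. On $Q(K)$ we then have
$$\eta_i=d(H_i+tG_i)+t\beta_{i,Q}.$$
So the chosen members of $\mathcal P$ are definable in the expansion of $\K$ by the
restrictions of the forms $H_i+tG_i$, $i\leq l$, to large rational boxes. By lemma
\ref{lem deformation}, this structure is isomorphic to the expansion of $\K$ by the
restrictions of the $H_i$ to the same boxes. The latter is a reduct of $K_{\rm an}$,
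and hence is o-minimal.
\qed

\section{De Rham cohomology of definable groups}\label{section groups}

Let $G$ be a definably compact, definably connected definable group, equipped with a
smooth definable manifold structure for which the group operations are smooth. Let
$\mathfrak g$ be its Lie algebra. The bi-invariant forms on $G$ are definable and
closed, so we have a homomorphism of algebras
$$c_G:\Big(\bigwedge\mathfrak g^*\Big)^G\longrightarrow H^*_{\dR}(G).$$
For compact connected Lie groups and all smooth forms, this map is an isomorphism by
a theorem of E.~Cartan (see \cite{ghv}).

\begin{thm}\label{thm groups}
\begin{enumerate}
\item In a structure $\M$ as in theorem \ref{thm main}, $c_G$ is an isomorphism for
every such $G$. Hence $(\bigwedge\mathfrak g^*)^G\simeq H^*_{\dR}(G)\simeq H^*(G;M)$.
\item There is an o-minimal expansion $\K_\infty$ of $K$ with the following property.
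Every compact connected Lie group is isomorphic to a real algebraic group $G$ for
which $c_G$ is zero in all degrees greater than one, in $\K_\infty$ and in every
enlargement of it.
\end{enumerate}
\end{thm}

\pf
(1) The invariant forms are a definable linear subspace of $\bigwedge\mathfrak g^*$.
Tensoring it with $\RR$ therefore gives the bi-invariant forms on the compact
connected Lie group $G(\RR)$. By theorem \ref{thm de rham},
$H^*_{\dR}(G)\otimes_M\RR$ is the classical de Rham cohomology of $G(\RR)$. So
$c_G\otimes_M\RR$ is Cartan's isomorphism, and $c_G$ is an isomorphism.

(2) There are countably many compact connected Lie groups up to isomorphism, and each
is isomorphic to a real algebraic group of orthogonal matrices. Choose one such group
in each class, and a basis of its bi-invariant forms in each degree greater than one.
Apply theorem \ref{thm exact} to all these forms. A definable smooth primitive
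remains one in every enlargement.
\qed

\begin{cor}\label{cor torus}
Let $T=SO(2)\times SO(2)$. In no enlargement of $\K_\infty$, with universe $L$ say,
is $H^*_{\dR}(T)$ isomorphic to $H^*(T;L)$ as a graded $L$-algebra.
\end{cor}

\pf
Let $\alpha_1,\alpha_2$ be the invariant one-forms of the two factors. Suppose that
$c_1\alpha_1+c_2\alpha_2=df$ with $f$ definable. The function $f$ attains a maximum
on each factor, so $c_1=c_2=0$. Thus the classes of $\alpha_1$ and $\alpha_2$ are
linearly independent. Their product is zero by theorem \ref{thm groups}(2), where we
choose $T$ as the representative of its class. But $H^*(T;L)$ is the exterior algebra
on two generators of degree one \cite{e,eo}, and there two independent classes of
degree one have nonzero product.
\qed

\begin{nrmk}
{\em
The same maximum argument shows that a nonzero invariant one-form on a definably
compact group is never exact. So the restriction to degrees greater than one in
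theorems \ref{thm exact} and \ref{thm groups}(2) is necessary. Note also that in
$\K_\infty$ the torus has a fundamental class and satisfies Poincar\'e duality
\cite{e}, while every linear functional on its definable two-forms which vanishes on
exact forms vanishes on the area form.
}
\end{nrmk}

\end{document}
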